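\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\def\d{{\partial}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Elementary proofs for the log-modified NLS]{Elementary proofs for the log-modified nonlinear Schr\"odinger equation in two spatial dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the planar Schr\"odinger equation with nonlinearity $u|u|^2\ln|u|^2$. Carles and Sparber proved that it is globally well-posed in the energy space, that it has a unique positive ground state at each admissible frequency, and that its energy minimizers form an orbitally stable set. We give short, self-contained proofs of these three results. Well-posedness follows from one differential inequality in $L^2$. One compactness lemma yields both the existence of ground states and the stability of minimizers. Uniqueness is reduced to Rolle's theorem.
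\end{abstract}

\subjclass[2020]{35Q55, 35A01, 35A02, 35J61}
\keywords{Nonlinear Schr\"odinger equation, ground states, uniqueness, orbital stability}

\maketitle

\section{Introduction}\label{sec:intro}

This note is concerned with the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{eq:nls}
\left\{
\begin{aligned}
& i\d_t u+\frac12\Delta u=f(u):=\lambda u|u|^2\ln|u|^2,\quad x\in\R^2,\ \lambda>0,\\
& u(0,\cdot)=u_0\in H^1(\R^2),
\end{aligned}
\right.
\end{equation}
a model for planar quantum droplets whose mathematical study is due to Carles and Sparber \cite{CS}. Its \emph{energy} is $E=T+N$, where
\[
T(u)=\frac12\int_{\R^2}|\nabla u|^2,\qquad N(u)=\int_{\R^2}F(u),\qquad
F(z)=\frac\lambda2|z|^4\ln\frac{|z|^2}{\sqrt e},
\]
and its \emph{mass} and \emph{momentum} are $M(u)=\int|u|^2$ and $P(u)=\IM\int\bar u\nabla u$. The function $F(z)/|z|^2$ attains its minimum at $|z|=e^{-1/4}$, with value $-\omega_*$, where
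\[
\omega_*:=\frac{\lambda}{2\sqrt e}.
\]
Consequently, mass and energy control the $H^1$-norm:
\begin{equation}\label{eq:coercive}
T(u)\le E(u)+\omega_*M(u).
\end{equation}

There are three main theorems in \cite{CS}, and we shall reprove all of them. The first one concerns the Cauchy problem.

\begin{theorem}[Global well-posedness]\label{thm:gwp}
For every $u_0\in H^1(\R^2)$, problem \eqref{eq:nls} has exactly one solution $u\in C(\R;H^1)\cap C^1(\R;H^{-1})$. It conserves $M$, $E$ and $P$, and the map $u_0\mapsto u$ is continuous from $H^1$ to $C([-\tau,\tau];H^1)$ for every $\tau>0$.
\end{theorem}

The proof in \cite{CS} quotes Kato's local theory \cite{Kato}, which rests on Strichartz estimates. No dispersion is needed, however. On bounded subsets of $H^1$, the map $f$ satisfies Osgood's condition in $L^2$, and this produces the global solution directly. The method goes back to Yudovich, who also allowed for iterated logarithms \cite{Yu}. It was used for the cubic NLS by Vladimirov \cite{Vl} and Ogawa \cite{Og}, and Hayashi \cite{Ha} used it to show that approximate solutions form a Cauchy sequence. We combine it with the frequency splitting of Brezis and Gallou\"et \cite{BG}.

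The second theorem describes the \emph{solitary waves} $e^{i\omega t}\phi(x)$, whose profiles solve
\begin{equation}\label{eq:ground}
-\frac12\Delta\phi+f(\phi)+\omega\phi=0,\quad x\in\R^2.
\end{equation}

\begin{theorem}[Existence and uniqueness of positive ground states]\label{thm:ground}
Let $0<\omega<\omega_*$. Then \eqref{eq:ground} has exactly one positive radial solution $\phi_\omega\in C^2(\R^2)$ tending to zero at infinity. It is strictly decreasing in $|x|$, decays exponentially, and minimizes the action $E+\omega M$ among the nonzero $H^1$ solutions. Moreover,
\[
0<\phi_\omega<\sqrt{z_\omega},
\]
where $z_\omega$ is the unique root of $z\ln z=-\omega/\lambda$ in $(\frac1e,1)$, and $z_\omega\to1$ as $\omega\to0_+$.
\end{theorem}

In \cite{CS}, existence is taken from \cite{BGK} and uniqueness from Jang's theorem \cite{Jang}. A self-contained general uniqueness proof, by shooting and an analysis of the linearized equation, is given by Lewin and Rota Nodari \cite{LRN}. We instead compare two solutions at equal heights.

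The closest earlier work is that of Pucci and Serrin \cite{PS}. For $\Delta\phi+g(\phi)=0$ in the plane, with $G'=g$, their criterion is $(G/g)'\ge0$. The functional that we use is due to Erbe and Tang \cite{ET}. Comparing two such functionals with a weight is also a known idea, see \cite{ET,ST} and, in another form, \cite{SW}. The Erbe--Tang functional is singular at the zeros of $g$, and low heights are usually treated by a separate argument, based on the separation lemmas of Peletier and Serrin \cite{PeS}. We claim no new criterion. The simplification is that the comparison can be written as one identity without singularity, \eqref{eq:key} below, which handles all heights at once. In addition, the criterion is needed on two intervals only, where it reduces to the positivity of two quadratic forms.

For the last theorem, given $\rho>0$, we set
\[
I(\rho)=\inf\{E(u)\,;\,u\in H^1,\ M(u)=\rho\},
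\]
and denote by $\mathcal E(\rho)$ the set of functions attaining this infimum. Distances are measured in $H^1$.

\begin{theorem}[Orbital stability of energy minimizers]\label{thm:stab}
For every $\rho>0$, the set $\mathcal E(\rho)$ is non-empty. For every $\eps>0$ there is $\delta>0$ such that, if $\dist(u_0,\mathcal E(\rho))\le\delta$, the solution to \eqref{eq:nls} satisfies $\dist(u(t),\mathcal E(\rho))\le\eps$ for all $t\in\R$.
\end{theorem}

The proof in \cite{CS} runs through Lions' trichotomy \cite{Li} and excludes dichotomy by a scaling argument from \cite{CJS}. Other proofs in this area rely on the strict subadditivity of $I$, see \cite{GL} for a recent treatment of the one-dimensional log-modified equation. We need neither. In the plane, a dilation turns an energy minimizing sequence into a minimizing sequence for the problem that defines the ground states. Hence a single lemma, in the manner of Brezis and Lieb \cite{BL84}, serves for both Theorem~\ref{thm:ground} and Theorem~\ref{thm:stab}. For the minimizers themselves, this link between energy and action is known in great generality, see Jeanjean and Lu \cite{JL}.

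Theorems~\ref{thm:gwp}--\ref{thm:stab} are proved in Sections~\ref{sec:Cauchy}--\ref{sec:stab}, respectively. Only textbook tools are used: the Sobolev, Gagliardo--Nirenberg and P\'olya--Szeg\H{o} inequalities, Rellich's theorem, elliptic regularity, and the Cauchy--Lipschitz theorem.

\subsection*{Notation}
We write $\|\cdot\|_q$ for the $L^q(\R^2)$-norm and $\langle u,v\rangle=\int u\bar v$. On $\C\simeq\R^2$, the function $f$ is $C^1$, the gradient of $F$ is $2f$, and
\begin{equation}\label{eq:growth}
\begin{gathered}
|F(z)|\lesssim|z|^3+|z|^5,\qquad |f(z)|\lesssim|z|^2+|z|^4,\\
|Df(z)|\lesssim|z|^2\bigl(1+\bigl|\ln|z|\bigr|\bigr)\lesssim|z|+|z|^3.
\end{gathered}
\end{equation}
By Sobolev's inequality, $N$ is $C^1$ on $H^1$. On the ball $\|u\|_{H^1},\|v\|_{H^1}\le B$ we have
\begin{equation}\label{eq:lip}
\|f(u)\|_2\le C_B,\qquad |N(u)-N(v)|\le C_B\|u-v\|_2.
\end{equation}

\section{Cauchy problem}\label{sec:Cauchy}

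\subsection{An Osgood estimate}
Let $\Pi_n$ be the Fourier projection onto $\{|\xi|\le n\}$, with $\Pi_\infty=\mathrm{Id}$. For $0<\delta\le\frac1{16}$, set
\[
\Theta(\delta)=\delta\,\ln\tfrac1\delta\,\ln\ln\tfrac1\delta\ \ge\delta.
\]

\begin{lemma}\label{lem:osgood}
If $\|u\|_{H^1},\|v\|_{H^1}\le B$ and $\|u-v\|_2\le\delta\le\frac1{16}$, then
\[
\|f(u)-f(v)\|_2\le C_B\,\Theta(\delta).
\]
\end{lemma}

\begin{proof}
Let $n\ge16$ be real. The Cauchy--Schwarz inequality in $\xi$ and the inequality $\|w\|_4^2\lesssim\|w\|_2\|\nabla w\|_2$ give
\[
\|\Pi_nu\|_\infty\le C_B\sqrt{\ln n},\qquad \|u-\Pi_nu\|_2\le B/n,\qquad \|u-\Pi_nu\|_4\le C_Bn^{-1/2},
\]
and likewise for $v$. The second bound on $Df$ in \eqref{eq:growth}, with the inequalities of H\"older and Sobolev, yields
\[
\|f(u)-f(\Pi_nu)\|_2+\|f(v)-f(\Pi_nv)\|_2\le C_Bn^{-1/2}.
\]
The first bound on $Df$ yields
\[
\|f(\Pi_nu)-f(\Pi_nv)\|_2\le C_B\,\delta\,\ln n\,\ln\ln n.
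\]
It remains to choose $n=\delta^{-2}$.
\end{proof}

Fix $J=[-\tau,\tau]$. For $n\in\{1,2,\dots,\infty\}$, an \emph{$n$-solution} is a function $u\in C(J;L^2)$, bounded in $H^1$, which satisfies
\begin{equation}\label{eq:approx}
i\d_tu+\frac12\Delta u=\Pi_nf(u)
\end{equation}
in the sense of distributions. By Lemma~\ref{lem:osgood}, $f(u)\in C(J;L^2)$, so that $e^{-i\frac t2\Delta}u\in C^1(J;L^2)$.

\begin{lemma}\label{lem:compare}
Let $u_j$ be $n_j$-solutions and $v_j$ be $m_j$-solutions, uniformly bounded in $H^1$, with $1/n_j+1/m_j\to0$. If $\|u_j(0)-v_j(0)\|_2\to0$, then $\sup_J\|u_j-v_j\|_2\to0$.
\end{lemma}

\begin{proof}
Put $w=u_j-v_j$ and $\delta_j(t)^2=\|w(t)\|_2^2+1/n_j+1/m_j+1/j$. Since the free group is unitary,
\begin{align*}
\delta_j\delta_j'&=\IM\bigl\langle\Pi_{n_j}f(u_j)-\Pi_{m_j}f(v_j),w\bigr\rangle\\
&=\IM\Bigl(\langle f(u_j)-f(v_j),w\rangle-\langle f(u_j),w-\Pi_{n_j}w\rangle+\langle f(v_j),w-\Pi_{m_j}w\rangle\Bigr).
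\end{align*}
By \eqref{eq:lip}, the last two terms are $O(1/n_j+1/m_j)=O(\delta_j^2)$. As long as $\delta_j\le\frac1{16}$, Lemma~\ref{lem:osgood} therefore gives $|\delta_j'|\le C\Theta(\delta_j)$, that is,
\[
\Bigl|\frac d{dt}\ln\ln\ln\frac1{\delta_j}\Bigr|\le C,
\]
with $C$ independent of $j$. Since $\delta_j(0)\to0$, a continuity argument shows that $\delta_j\to0$ uniformly on $J$.
\end{proof}

\subsection{Global well-posedness}

\begin{proof}[Proof of Theorem~\ref{thm:gwp}]
Uniqueness among $\infty$-solutions is the case $n_j=m_j=\infty$ of Lemma~\ref{lem:compare}, applied to constant sequences.
\smallbreak

\noindent{\bf Step 1. Existence.} For finite $n$, the $L^2$-norm controls the $H^2$- and $L^\infty$-norms on $\Pi_nL^2$. Thus \eqref{eq:approx} is an ordinary differential equation in this space, and its vector field is Lipschitz on bounded sets. Let $u_n$ be the solution with $u_n(0)=\Pi_nu_0$, and write $A=-\frac12\Delta u_n+f(u_n)$. Then $\langle i\d_tu_n,\psi\rangle=\langle A,\psi\rangle$ for all $\psi\in\Pi_nL^2$. The choices $\psi=u_n$, $\d_tu_n$, $\d_\ell u_n$ give
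\begin{gather*}
\tfrac d{dt}M(u_n)=2\IM\langle A,u_n\rangle=0,\qquad
\tfrac d{dt}E(u_n)=2\RE\langle A,\d_tu_n\rangle=0,\\
\tfrac d{dt}P_\ell(u_n)=2\RE\langle A,\d_\ell u_n\rangle=\int\d_\ell\Bigl(\tfrac12|\nabla u_n|^2+F(u_n)\Bigr)=0.
\end{gather*}
Hence $u_n$ is global and, by \eqref{eq:coercive}, bounded in $H^1$ uniformly in $n$ and $t$. By Lemma~\ref{lem:compare}, $(u_n)$ is a Cauchy sequence in $C(J;L^2)$ for every $\tau$. By Lemma~\ref{lem:osgood}, its limit $u$ is an $\infty$-solution, with $u(0)=u_0$.
\smallbreak

\noindent{\bf Step 2. Conservation laws.} For each $t$, $u_n(t)\to u(t)$ strongly in $L^2$ and weakly in $H^1$. So $M$, $P$ and, by \eqref{eq:lip}, $N$ pass to the limit, while $T$ is lower semicontinuous. It follows that $M$ and $P$ are conserved, and that $E(u(t))\le E(u_0)$. By uniqueness, $u(t+\cdot)$ is the solution constructed from the datum $u(t)$. The same inequality, at time $-t$, then reads $E(u_0)\le E(u(t))$. (This argument is classical, cf.\ \cite[Chapter~3]{Caz}.)
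\smallbreak

\noindent{\bf Step 3. Continuity.} Let $v_j$ be solutions with $v_j(0)\to u_0$ in $H^1$, and let $t_j\to t$. By \eqref{eq:coercive}, the $v_j$ are uniformly bounded in $H^1$. So $v_j(t_j)\to u(t)$ in $L^2$ by Lemma~\ref{lem:compare}, and $N(v_j(t_j))\to N(u(t))$. Since $E(v_j(t_j))=E(v_j(0))\to E(u(t))$, the kinetic energies converge as well, and $v_j(t_j)\to u(t)$ in $H^1$.

Thus $(t,u_0)\mapsto u(t)$ is jointly continuous with values in $H^1$. This gives both $u\in C(\R;H^1)$ and the continuous dependence, and the equation gives $u\in C^1(\R;H^{-1})$.
\end{proof}

\section{Nonlinear ground states}\label{sec:ground}

For $0<\omega<\omega_*$ and nonnegative $\phi$, equation \eqref{eq:ground} reads $-\Delta\phi=g(\phi)$, where
\[
g(s)=-2s\bigl(\omega+\lambda s^2\ln s^2\bigr),\qquad G(s)=\int_0^sg=-\omega s^2-F(s).
\]
The function $z\ln z$ decreases on $(0,\frac1e)$ and increases on $(\frac1e,\infty)$. Its values at $e^{-3/2}$ and $e^{-1/2}$ are $-\frac{3}{2e\sqrt e}$ and $-\frac1{2\sqrt e}$, both smaller than $-\omega/\lambda$. Hence $g$ has exactly two positive zeros $\alpha$ and $\beta$, with
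\[
\alpha<e^{-3/4},\qquad e^{-1/4}<\beta=\sqrt{z_\omega}<1,
\]
and $z_\omega\to1$ as $\omega\to0_+$. We have $g>0$ on $(\alpha,\beta)$, and $g<0$ on $(0,\alpha)$ and $(\beta,\infty)$. Since $G(e^{-1/4})=e^{-1/2}(\omega_*-\omega)>0$, there is $\gamma\in(\alpha,\beta)$ such that
\[
G<0\ \text{ on }(0,\gamma),\qquad G>0\ \text{ on }(\gamma,\beta].
\]

A radial $C^2$ solution satisfies
\begin{equation}\label{eq:ode}
\phi''+\frac{\phi'}r+g(\phi)=0,\qquad\phi'(0)=0.
\end{equation}
It is determined by $\phi(r_0)$ and $\phi'(r_0)$, for any $r_0\ge0$. For $r_0=0$, this follows from Gronwall's lemma applied to $\phi(r)=\phi(0)-\int_0^rt\ln(r/t)\,g(\phi(t))\,dt$.

\subsection{Existence of ground states}
Set $W_\omega=N+\omega M$. In two dimensions, the dilation $u\mapsto u(\cdot/\sigma)$ preserves $T$ and multiplies $M$ and $W_\omega$ by $\sigma^2$. The following lemma will be used again in Section~\ref{sec:stab}.

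\begin{lemma}[Compactness]\label{lem:compact}
Let $\omega,\rho>0$ and $d\ge0$ be such that
\begin{equation}\label{eq:star}
T(v)\ge d\quad\text{for all }v\in H^1\setminus\{0\}\text{ with }W_\omega(v)\le0.
\end{equation}
Suppose that $M(u_n)\to\rho$, $T(u_n)\to d$ and $\limsup W_\omega(u_n)\le0$. Then, up to translations, a subsequence of $(u_n)$ converges in $H^1$, and its limit $u$ satisfies $W_\omega(u)=0$.
\end{lemma}

\begin{proof}
The sequence is bounded in $H^1$, and $\liminf(-N(u_n))\ge\omega\rho>0$. We have $-F(z)\lesssim|z|^3$, so Sobolev's inequality on the unit squares $Q$ of a tiling gives
\[
-N(u_n)\lesssim\sum_Q\|u_n\|_{L^3(Q)}^3\lesssim\|u_n\|_{H^1}^2\,\sup_Q\|u_n\|_{L^3(Q)}.
\]
By Rellich's theorem, after translating and extracting, $u_n$ converges weakly in $H^1$ and almost everywhere to some $u\ne0$.

Put $v_n=u_n-u$. We claim that
\begin{equation}\label{eq:split}
\Phi(u_n)=\Phi(u)+\Phi(v_n)+o(1)\quad\text{for }\Phi=T,\ M,\ N.
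\end{equation}
For $T$ and $M$ this is weak convergence. For $N$ it is an instance of the Brezis--Lieb lemma \cite{BL83}, which is immediate here. Indeed, \eqref{eq:growth} implies
\[
|F(u+v_n)-F(u)-F(v_n)|\lesssim|u|\bigl(|v_n|^2+|v_n|^4\bigr)+|v_n|\bigl(|u|^2+|u|^4\bigr),
\]
and each power $|v_n|^q$, $q\ge1$, is bounded in $L^2$ and tends to zero almost everywhere, hence weakly in $L^2$.

Now $T(v_n)\to d-T(u)<d$, so \eqref{eq:star} forces $W_\omega(v_n)\ge0$ for large $n$. Then \eqref{eq:split} gives $W_\omega(u)\le0$, and \eqref{eq:star} gives $T(u)\ge d$. Therefore $T(u)=d$ and $T(v_n)\to0$. By \eqref{eq:growth} and the Gagliardo--Nirenberg inequality, $N(v_n)\to0$.

If $W_\omega(u)<0$, then $tu$ violates \eqref{eq:star} for $t<1$ close to $1$. So $W_\omega(u)=0$, and $\omega M(v_n)=W_\omega(u_n)+o(1)\le o(1)$. Thus $v_n\to0$ in $H^1$.
\end{proof}

\begin{proposition}[Existence]\label{prop:ex}
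Let $0<\omega<\omega_*$. Then \eqref{eq:ground} has a positive radial solution $\phi\in C^2\cap H^1$ which tends to zero at infinity and minimizes the action among the nonzero $H^1$ solutions.
\end{proposition}

\begin{proof}
As in \cite{BGK,BL84}, consider
\[
d=\inf\{T(v)\,;\,v\in H^1\setminus\{0\},\ W_\omega(v)\le0\}.
\]
The constraint set is non-empty, since $v=e^{-1/4}\min\{1,(R+1-|x|)_+\}$ satisfies $W_\omega(v)=\pi R^2e^{-1/2}(\omega-\omega_*)+O(R)$ as $R\to\infty$. Dilate a minimizing sequence so that it has mass $1$. Lemma~\ref{lem:compact} then provides a minimizer $u$ with $W_\omega(u)=0$. Let $\phi$ be the symmetric decreasing rearrangement of $|u|$. Then $W_\omega(\phi)=0$ and $T(\phi)\le T(u)$ by the P\'olya--Szeg\H{o} inequality \cite{LL}, so $\phi$ is a minimizer too.

We have $g(\phi)\not\equiv0$, because a nonzero $H^1$ function cannot take only finitely many values. If $\psi\in H^1$ is real and $\int g(\phi)\psi>0$, then $W_\omega(\phi+t\psi)<0$ for small $t>0$, and so $\int\nabla\phi\cdot\nabla\psi\ge0$. Hence $-\Delta\phi=\kappa g(\phi)$ for some $\kappa\ge0$, and $\kappa\ne0$ as $\phi\neq0$. Replacing $\phi$ by $\phi(\cdot/\sqrt\kappa)$, we may take $\kappa=1$.

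Since $g(\phi)\in L^q$ for all $2\le q<\infty$, elliptic regularity shows that $\phi\in W^{2,q}$, and then that $\phi$ is $C^2$ and tends to zero at infinity. At a zero of $\phi$ we would have $\phi'=0$, and thus $\phi\equiv0$. So $\phi>0$.

Finally, any nonzero $H^1$ solution $\varphi$ of \eqref{eq:ground} lies in $H^2$ and satisfies Pohozaev's identity $W_\omega(\varphi)=0$. (Multiply by $\chi(x/R)\,x\cdot\nabla\bar\varphi$ with a cutoff $\chi$, integrate the real part, and let $R\to\infty$.) Its action $T(\varphi)+W_\omega(\varphi)$ is therefore at least $d$, which is the action of $\phi$.
\end{proof}

\subsection{Uniqueness and further properties}
From now on, a \emph{profile} is a positive solution of \eqref{eq:ode} which is $C^2$ on $[0,\infty)$ and tends to zero at infinity.

\begin{lemma}[Shape of profiles]\label{lem:shape}
Every profile satisfies $\gamma<\phi(0)<\beta$ and $\phi'<0$ on $(0,\infty)$. Moreover, $h:=\frac12\phi'^2+G(\phi)$ is positive, and $\phi+|\phi'|\lesssim e^{-\sqrt\omega\,r}$.
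\end{lemma}

\begin{proof}
At a maximum point, $g(\phi)=-\Delta\phi\ge0$, so $\max\phi\le\beta$. Equality would give $\phi\equiv\beta$, by uniqueness for \eqref{eq:ode}. Thus $\phi<\beta$.

Next, $h'=-\phi'^2/r$ and $G(\phi)\to0$. So $\phi'^2$ has a limit at infinity, which is zero since $\phi$ is bounded. Hence
\[
h(r)=\int_r^\infty\phi'(t)^2\,\frac{dt}t>0.
\]
At any critical point, $r=0$ included, we get $G(\phi)>0$. There $\gamma<\phi<\beta$, so $g(\phi)>0$ and $\phi''<0$. Consequently $\phi'$ is negative for small $r>0$ and cannot have a first positive zero.

For large $r$ we have $\phi''\ge-g(\phi)\ge\omega\phi$. Then $\phi'^2-\omega\phi^2$ is nonincreasing with limit zero, so $\phi'\le-\sqrt\omega\,\phi$. This gives the decay of $\phi$, and by convexity $|\phi'(r)|\le\phi(r-1)$ for large $r$.
\end{proof}

The next lemma is the only computation with the logarithm that uniqueness requires.

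\begin{lemma}\label{lem:K}
The function $K=2G/g$ satisfies $K'>0$ on $(0,\alpha)$ and on $(\gamma,\beta)$.
\end{lemma}

\begin{proof}
The sign of $K'$ is that of $g^2-Gg'$. From the formulas for $g$ and $G$,
\[
s^2g'=5sg-8G-2\lambda s^4,\qquad sg-2G=-\lambda s^4\bigl(\ln s^2+\tfrac12\bigr).
\]
The first identity gives
\[
s^2(g^2-Gg')=(sg)^2-5(sg)G+8G^2+2\lambda s^4G.
\]
On $(\gamma,\beta)$ this is positive, because $G>0$ and $5^2<4\cdot8$. On $(0,\alpha)$ we have $\ln s^2<-\frac32$, so $\lambda s^4\le sg-2G$ by the second identity. As $G<0$ there, the expression is at least $(sg)^2-3(sg)G+4G^2$, which is positive because $3^2<4\cdot4$.
\end{proof}

Given a profile with $a=\phi(0)$, we now take the height $s=\phi(r)\in(0,a)$ as the variable. From here on, primes denote $d/ds$. We regard the radius $r$, the slope $k=|d\phi/dr|$ and $h=\frac12k^2+G(s)$ as positive functions of $s$. Equation \eqref{eq:ode} becomes
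\begin{equation}\label{eq:system}
r'=-\frac1k,\qquad k'=\frac1r-\frac gk,
\end{equation}
and in particular $h'=k/r$. Define
\[
p=rk,\qquad Y=\frac{rh}k,\qquad Z=gY-2G.
\]
Then $pY=r^2h$, and \eqref{eq:system} yields
\begin{equation}\label{eq:pY}
p'=-\frac{g\,p}{k^2},\qquad (pY)'=-\frac{2G\,p}{k^2},\qquad\text{whence}\qquad Y'=\frac Z{k^2}.
\end{equation}
Both $p$ and $pY$ tend to zero as $s\to a$, because $r\to0$. They also tend to zero as $s\to0$, by exponential decay.

\begin{lemma}\label{lem:Z}
For every profile, $Z>0$ on $(0,a)$. In particular, $Y$ is increasing.
\end{lemma}

\begin{proof}
On $[\alpha,\gamma]$ we have $g\ge0\ge G$, and $g$ and $G$ do not vanish together. As $Y>0$, this gives $Z>0$.

On $(0,\alpha)$ and on $(\gamma,a)$, we have $Z=g\,(Y-K)$. By \eqref{eq:pY} and Lemma~\ref{lem:K}, the Erbe--Tang functional $p\,(Y-K)$ satisfies
\[
\bigl(p\,(Y-K)\bigr)'=-pK'<0.
\]
It tends to zero as $s\to0$ and as $s\to a$, since $K(s)\sim s$ near zero and $K(a)$ is finite. So it is negative on $(0,\alpha)$, where $g<0$, and positive on $(\gamma,a)$, where $g>0$. In both cases $Z>0$.
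\end{proof}

\begin{proposition}[Uniqueness]\label{prop:unique}
There is at most one profile.
\end{proposition}

\begin{proof}
Two distinct profiles have different values at the origin, say $a_1<a_2$. On $(0,a_1)$, consider
\[
X=p_1\,(Y_1-Y_2).
\]
By \eqref{eq:pY},
\begin{equation}\label{eq:key}
X'=-\frac{2Gp_1}{k_1^2}+\frac{gp_1}{k_1^2}\,Y_2-\frac{p_1Z_2}{k_2^2}
=p_1Z_2\Bigl(\frac1{k_1^2}-\frac1{k_2^2}\Bigr),
\end{equation}
and $p_1Z_2>0$ by Lemma~\ref{lem:Z}. The function $Y_2$ is positive and increasing on $(0,a_2)$, hence bounded on $(0,a_1]$. So $X$ tends to zero at both ends of $(0,a_1)$, and by Rolle's theorem $k_1=k_2$ somewhere in this interval.

As $s\to a_1$, we have $k_1\to0<k_2(a_1)$. Hence there is a largest $s_0\in(0,a_1)$ with $k_1(s_0)=k_2(s_0)$, and
\begin{equation}\label{eq:order}
k_1<k_2\quad\text{on }(s_0,a_1).
\end{equation}
On this interval $X$ increases to zero, by \eqref{eq:key}. Thus $Y_1(s_0)<Y_2(s_0)$. At $s_0$ the two profiles have the same $k$ and therefore the same $h>0$, so this inequality means $r_1(s_0)<r_2(s_0)$. But then \eqref{eq:system} gives
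\[
(k_1-k_2)'(s_0)=\frac1{r_1(s_0)}-\frac1{r_2(s_0)}>0,
\]
which contradicts \eqref{eq:order}.
\end{proof}

Theorem~\ref{thm:ground} follows from Proposition~\ref{prop:ex}, Lemma~\ref{lem:shape} and Proposition~\ref{prop:unique}.

\begin{remark}
The function $g$ is $C^2$ on $[0,\infty)$, with $g(0)=0$ and $g'(0)<0$. Under these conditions, every positive solution of $-\Delta\phi=g(\phi)$ that tends to zero at infinity is radial about some point \cite{GNN}. Every such solution is therefore a translate of $\phi_\omega$.
\end{remark}

\section{Orbital stability}\label{sec:stab}

We first note that $-\omega_*\rho\le I(\rho)<0$. The lower bound is \eqref{eq:coercive}. For the upper bound, fix $u$ of mass $\rho$. The function $u_\sigma=\sigma u(\sigma\,\cdot)$ has the same mass, and
\[
E(u_\sigma)=\sigma^2\bigl(E(u)+\lambda\|u\|_4^4\ln\sigma\bigr)<0\quad\text{for small }\sigma>0.
\]

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
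{\bf Step 1. Compactness.} Let $(u_n)$ be any sequence with
\begin{equation}\label{eq:minseq}
M(u_n)\to\rho,\qquad E(u_n)\to I(\rho).
\end{equation}
By \eqref{eq:coercive}, along a subsequence $T(u_n)$ converges to some $d\ge0$. Choose the frequency
\[
\omega=\frac{d-I(\rho)}\rho>0,
\]
so that $W_\omega(u_n)=E(u_n)-T(u_n)+\omega M(u_n)\to0$. To check \eqref{eq:star}, let $v\ne0$ satisfy $W_\omega(v)\le0$. A dilation changes neither $T(v)$ nor the sign of $W_\omega(v)$, so we may assume $M(v)=\rho$. Then
\[
T(v)\ge T(v)+W_\omega(v)=E(v)+\omega\rho\ge I(\rho)+\omega\rho=d.
\]
By Lemma~\ref{lem:compact}, a translated subsequence of $(u_n)$ converges in $H^1$. Its limit belongs to $\mathcal E(\rho)$, which is thus non-empty. As $\mathcal E(\rho)$ is invariant under translations, every sequence satisfying \eqref{eq:minseq} has $\liminf\dist(u_n,\mathcal E(\rho))=0$.
\smallbreak

\noindent{\bf Step 2. Stability.} We conclude as Cazenave and Lions do in \cite{CL}. If stability fails, there are $\eps>0$, solutions $v_n$ and times $t_n$ such that
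\[
\dist(v_n(0),\mathcal E(\rho))\to0,\qquad \dist(v_n(t_n),\mathcal E(\rho))>\eps.
\]
The set $\mathcal E(\rho)$ is bounded in $H^1$ by \eqref{eq:coercive}, and $M$ and $E$ are Lipschitz on bounded sets. So $(v_n(0))$ satisfies \eqref{eq:minseq}. By the conservation laws, so does $(v_n(t_n))$, which contradicts Step~1.
\end{proof}

\end{document}
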